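\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{{\mathbb R\mathrm P}}
\newcommand{\D}{\partial}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\head}[1]{\medskip\noindent\textit{\textbf{\small #1}}.}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\title{Sums of Angles and Characteristic Points\\ of Projective Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kazarian and Uribe-Vargas proved three equalities between the signed numbers
of projective umbilics and godrons of a generic surface in $\RP^3$ and the
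Euler characteristics of its hyperbolic and elliptic domains. We give a short
proof. Instead of following the branches of a multivalued line field, we follow
the sum of their angles, which stays continuous when branches merge. Godrons
are then regular points, no normal form of a godron is needed, and the three
equalities are three cases of one formula.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\paragraph{1.1 Relations among Characteristic Points.}
It is classical that the umbilics of a generic closed surface of Euclidean
space, counted with signs, number twice its Euler characteristic. Thus a
generic ovaloid has at least four of them. In projective geometry the
osculating spheres give way to quadrics, and the count involves a second kind
of points, which lie on the parabolic curve.

Let $S\subset\RP^3$ be a generic smooth closed surface, orientable or not.
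Its \textit{parabolic curve} $P$ separates the \textit{elliptic domain}, where
the second fundamental form $Q$ is definite, from the \textit{hyperbolic
domain}, where $Q$ has two real zero lines, the \textit{asymptotic lines}.
Each point of $P$ carries two lines: the tangent $t$ to $P$ and the double
asymptotic line $\ell$. The points where $\ell=t$ are the \textit{godrons}.
The non-parabolic points where some quadric agrees with $S$ to third order are
the projective umbilics, or \textit{nodes}. They are called
\textit{ellipnodes} or \textit{hyperbonodes} according to their domain.

All these points have signs. The sign of a godron is recalled in
\S\,\ref{sec-generic}. The sign of a node is that of its index as a singular
point of the field of real zero lines of the ``fundamental cubic form'' $W$
(\S\S\,\ref{sec-cubic},\,\ref{sec-PH}). We denote by $\#h$, $\#e$, $\#g$ the
number of positive minus the number of negative hyperbonodes, ellipnodes and
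godrons in a given set.

\begin{theorem}[Kazarian and Uribe-Vargas \cite{KU}]\label{main}
Every connected component $H$ of the hyperbolic domain of $S$, and every
connected component $E$ of its elliptic domain, satisfy
\begin{enumerate}[label={\rm(\alph*)},itemsep=0cm,topsep=0.2cm]
\item $\#h(H)=\chi(H)$;
\item $\#g(\D H)=2\chi(H)$;
\item $\#e(E)-\#g(\D E)=3\chi(E)$.
\end{enumerate}
\end{theorem}

Each godron borders one component of each kind, so the godrons cancel when all
these equalities are added. What remains is a relation due to Panov \cite{Panov}.

\begin{corollary}\label{cor}
$\#e(S)+\#h(S)=3\chi(S)$.
\end{corollary}

{\footnotesize
\begin{example*}
Suppose that $S$ is a sphere whose hyperbolic domain consists of $n$ discs.
Each disc has $\#h=1$ and $\#g=2$, and the elliptic domain has
$\#e=3(2-n)+2n=6-n$.
\end{example*}
}

\paragraph{1.2 Earlier Proofs.}
Panov's approach rests on a classification of the $3$-jets of surfaces.
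Craizer and Garcia \cite{CG} obtained Corollary\,\ref{cor} from the cubic form,
which they computed in normal forms along $P$. Equality (b) can be read from
the double covering of the hyperbolic domain by the asymptotic directions
\cite{Uribe}.

The proof of Theorem\,\ref{main} in \cite{KU} uses a Poincar\'e-Hopf theorem
for fields of $k$ \emph{distinct} lines. Its main difficulty is that the lines
merge on $P$. The field has to be modified there, and the godrons become
singular points on the boundary. These require a further notion of index and a
further extension of the Poincar\'e-Hopf theorem. Their indices are then found,
for two different fields, by following sectors in the normal form of a godron.

\paragraph{1.3 Sum of the Angles.}
This difficulty disappears if one keeps only the sum of the angles of the $k$
lines, because that sum is continuous whether or not the lines are distinct.
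Write $\alpha\in\R/\pi\Z$ for the angle from $t$ to $\ell$. The three fields to
be considered are the following.
\begin{center}\small
\begin{tabular}{clcccc}
 & field & domain & $k$ & lines on $P$ & sum of angles from $t$\\ \hline
(a) & real zero line of $W$ & $H$ & $1$ & $t$ & $0$\\
(b) & zero lines of $Q$ & $H$ & $2$ & $\ell,\ \ell$ & $2\alpha$\\
(c) & zero lines of $W$ & $E$ & $3$ & $t,\ \ell,\ \ell$ & $2\alpha$
\end{tabular}
\end{center}
So (b) and (c) have the same boundary term, the increment of $2\alpha$. That
increment counts the godrons, since they are the zeroes of $\alpha$.

The formula for $W$, its factorisation on $P$ and the choice of the three
fields come from \cite{KU}, and for (a) our argument is essentially the one
given there. The simplification lies in the treatment of the boundary. What we
need about $W$ is proved below. We quote only Thom's transversality theorem
and the Poincar\'e-Hopf theorem for vector fields.

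\medskip
{\footnotesize\noindent
\textbf{Organisation of the paper}. Notation and genericity assumptions are
fixed in \S\,\ref{sec-generic}. The table is justified in \S\,\ref{sec-cubic},
and the index formula is proved in \S\,\ref{sec-PH}. Theorem\,\ref{main} is
deduced in \S\,\ref{sec-proof}, using two local facts checked in
\S\,\ref{sec-local}.\par}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nodes and godrons of generic surfaces}\label{sec-generic}

\paragraph{2.1 Monge Form and Nodes.}
In a suitable affine chart centred at $p\in S$, the surface is a graph
\[z=f(x,y)=Q+C+\dots,\]
where $Q$ and $C$ are a quadratic and a cubic form on $T_pS$. The Hessian
$K=f_{xx}f_{yy}-f_{xy}^2$ is positive, negative or zero at the elliptic,
hyperbolic or parabolic points respectively. If $K(p)\neq0$, we write
\begin{equation}\label{xieta}
Q=\xi\eta,\qquad C=a\,\xi^3+b\,\xi^2\eta+c\,\xi\eta^2+d\,\eta^3 .
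\end{equation}
At a hyperbolic point the linear forms $\xi,\eta$ are real. At an elliptic
point, changing the sign of $z$ if necessary, we take $\eta=\bar\xi$, so that
$d=\bar a$. The point $p$ is a node when $Q$ divides $C$, that is, when
$a=d=0$.

Subtracting from $f$ its affine part at a nearby point gives a Monge form at
that point, with the same Hessian. Hence $Q$ and $C$ depend smoothly on the
point, and off $P$ so do $\xi,\eta,a,d$ for a suitable local choice of
$\xi,\eta$.

\paragraph{2.2 Genericity and Signs of Godrons.}
We use only the following properties of $S$.
\begin{enumerate}[label={(G\arabic*)},itemsep=0cm,topsep=0.2cm]
\item $dK\neq0$ at the points of $P$.
\item The zeroes of $\alpha$ on $P$ are simple.
\item The map $(a,d)$ to $\R^2$ is a local diffeomorphism at each hyperbonode,
and the map $a$ to $\mathbb C$ is a local diffeomorphism at each ellipnode.
\end{enumerate}
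They hold generically by Thom's transversality theorem. Indeed, among $3$-jets
the condition $K=dK=0$ has codimension $3$. The godrons and the nodes form
submanifolds of codimension $2$, and (G2), (G3) express transversality to them.

By (G1), $Q\neq0$ on $P$, and $P$ is a smooth curve across which $K$ changes
sign. Thus the closures $\overline H$ and $\overline E$ are compact surfaces
with (possibly empty) boundary, with the same Euler characteristics as $H$ and
$E$.

At a point of $P$ close to a godron, one half of the line $\ell$ enters the
hyperbolic domain. As in \cite{Uribe,KU}, the godron is \textit{positive} if on
both sides this half-line points towards it, and \textit{negative} if on both
sides it points away.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zero lines of the fundamental cubic form}\label{sec-cubic}

The \textit{fundamental cubic form} of \cite{KU} is the form on $T_pS$ given by
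\[W=4K\,C-Q\,dK,\]
with $K$ and $dK$ taken at $p$. Off $P$, its zero lines are the classical
Darboux directions.

\begin{proposition}\label{prop-W}
At a parabolic point $W=-Q\,dK\neq0$, and its zero lines are $t,\ell,\ell$.
At any other point
\begin{equation}\label{W}
W=4K\,(a\,\xi^3+d\,\eta^3).
\end{equation}
Hence $W$ vanishes exactly at the nodes. It has one real zero line at the other
hyperbolic points, and three distinct real ones at the other elliptic points.
\end{proposition}

\begin{proof}
The first claim follows from $K=0$ and (G1). Off $P$, formula \eqref{xieta}
gives
\[f_{\xi\xi}f_{\eta\eta}-f_{\xi\eta}^2=-1-4(b\xi+c\eta)+\dots\]
This Taylor series is a constant multiple of that of $K$, so
$dK=4K(b\xi+c\eta)$, whence \eqref{W}. The real zero lines are therefore given by
\begin{equation}\label{lines}
a^{1/3}\xi+d^{1/3}\eta=0\quad\text{(hyperbolic case)},\qquad
\mathrm{Re}\,(a\,\xi^3)=0\quad\text{(elliptic case)}.
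\end{equation}
\end{proof}

{\footnotesize
\begin{remark*}
These lines do not depend on the chart. On $P$ this is clear. Off $P$, linear
changes of $(x,y)$ and rescalings of $z$ multiply $W$ by a constant. Up to
these, a change of Monge chart at $p$ has the form
$(x,y,z)\mapsto(x+uz,\,y+vz,\,z)/(1+L+mz)$, with $L$ linear in $x,y$. It keeps
$Q$ and adds $Q\,(L-uQ_x-vQ_y)$ to $C$, so it does not affect \eqref{W}.
\end{remark*}
}

By (G3) the nodes are isolated. They do not accumulate on $P$, where $W\neq0$,
so there are finitely many.

\begin{proposition}\label{prop-fields}
The three fields in the table of \S\,{\rm1.3}, with the values on $P$ listed
there, are continuous fields of unordered $k$-tuples of lines: {\rm(a)} on
$\overline H$ minus the nodes, {\rm(b)} on all of $\overline H$, and {\rm(c)}
on $\overline E$ minus the nodes.
\end{proposition}

\begin{proof}
In (b) and (c) we take all the zero lines, with multiplicities, of a nonzero
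binary form. They are real, and they depend continuously on the form.

In (a), continuity inside $H$ follows from \eqref{lines}. At a point of $\D H$
the form $Q$ is semidefinite, so $W=-Q\,dK$ changes sign across $t$. At nearby
points $W$ therefore has a real zero line close to $t$, and in $H$ it has no
other.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Poincar\'e-Hopf theorem for lines that may coincide}\label{sec-PH}

Let $D$ be a compact oriented surface with a Riemannian metric. We traverse
$\D D$ with $D$ on the left, and write $t$ for its tangent line. Let $\tau$ be
a continuous field of unordered $k$-tuples of tangent lines, \emph{repetitions
being allowed}, defined outside finitely many interior points of $D$.

\head{Sum of the Angles}
For a tangent line or a nonzero tangent vector $v$, let
\[\Theta(v)=\theta_1+\dots+\theta_k\in\R/\pi\Z,\]
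where $\theta_1,\dots,\theta_k$ are the angles from $v$ to the lines of $\tau$.
This function is continuous, and turning $v$ through an angle $\varphi$
subtracts $k\varphi$ from it. We write $\Delta_\gamma$ for the increment of an
angle along a closed curve $\gamma$, or along a union of such curves.

\head{Index}
Take a small positively oriented circle $\gamma$ about an interior point $p$,
and a vector field $e$ without zeroes on the disc it bounds. Put
\[\ind_p\tau=\frac1{2\pi k}\,\Delta_\gamma\Theta(e).\]
This is zero if $\tau$ is defined at $p$. If the lines are distinct along
$\gamma$, and each makes $m$ turns while the point goes $n$ times round
$\gamma$, then $\ind_p\tau=m/n$. So at the nodes we recover the fractional
index of \cite{KU}, which depends on neither the metric nor the orientation.

\begin{proposition}\label{prop-PH}
$\displaystyle \sum_p\ind_p\tau=\chi(D)+\frac1{2\pi k}\,\Delta_{\D D}\Theta(t)$.
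\end{proposition}

\begin{proof}
Choose a vector field $v$ on $D$ that has finitely many zeroes and equals the
outward unit normal on $\D D$. By the Poincar\'e-Hopf theorem
\cite[\S\,6]{Milnor}, its indices add up to $\chi(D)$. Remove small discs about
the zeroes of $v$ and the singular points of $\tau$. On the remaining surface,
$\Theta(v)$ is a continuous map to the circle $\R/\pi\Z$. Its increment along
$\D D$ is therefore the sum of its increments along the small circles.

On $\D D$ the difference $\Theta(v)-\Theta(t)$ is constant. On the circle about
$p$ we have $\Theta(v)=\Theta(e)-k\angle(e,v)$, with increment
$2\pi k\,(\ind_p\tau-\ind_pv)$. Summing over $p$ gives the formula.
\end{proof}

{\footnotesize
\begin{remark*}
This is a variant of known formulas, proved in the usual way. If $\tau$
consists of the zero lines of a binary form $F$, then $\Theta(e_1)$ is, up to a
constant, the argument of $F(e_1+ie_2)$ for a positive orthonormal frame
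$e_1,e_2$. For distinct lines, Fukui and Nu\~no-Ballesteros \cite{FN} express
the index through essentially this function and prove a Poincar\'e-Hopf
theorem. See also \cite{Crabb} for multivalued fields on closed manifolds.
\end{remark*}
}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem\,\ref{main}}\label{sec-proof}

We may suppose that $\overline H$ and $\overline E$ are oriented. Otherwise we
lift the fields to the orientation double covering, which doubles every term of
the theorem. By Proposition\,\ref{prop-fields}, Proposition\,\ref{prop-PH}
applies to the three fields of the table, and on the boundary $\Theta(t)$
equals $0$, $2\alpha$ and $2\alpha$ respectively.

The index is $\pm1$ at a hyperbonode and $\pm1/3$ at an ellipnode
(Proposition\,\ref{prop-nodes} below). Moreover,
$\Delta_{\D H}\,\alpha=-\pi\,\#g(\D H)$ and
$\Delta_{\D E}\,\alpha=\pi\,\#g(\D E)$ (Proposition\,\ref{prop-godrons} below).
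For $k=1,2,3$ we therefore obtain
\begin{align*}
\#h(H)&=\chi(H),\tag{a}\\
0&=\chi(H)-\tfrac12\,\#g(\D H),\tag{b}\\
\tfrac13\,\#e(E)&=\chi(E)+\tfrac13\,\#g(\D E).\tag{c}
\end{align*}
These are the three equalities of the theorem.\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local contributions of nodes and godrons}\label{sec-local}

\paragraph{6.1 Contribution of a Node.}
The following values, found in \cite{KU,CG} by computing with $4$-jets, can be
read from \eqref{lines}.

\begin{proposition}\label{prop-nodes}
The field of real zero lines of $W$ has index $\pm1$ at a hyperbonode and
$\pm1/3$ at an ellipnode.
\end{proposition}

\begin{proof}
Near a hyperbonode the zero line is spanned by the vector
$(\xi,\eta)=(d^{1/3},-a^{1/3})$. By (G3) this is a local homeomorphism to
$\R^2$, so the vector makes $\pm1$ turn as the point goes round the node. Near
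an ellipnode the zero lines satisfy $3\arg\xi+\arg a\equiv\pi/2 \pmod\pi$. By
(G3) the number $a$ makes $\pm1$ turn, so each line makes $\mp1/3$ of a turn.
\end{proof}

\paragraph{6.2 Contribution of a Godron.}
Here we only need the definition of the sign.

\begin{proposition}\label{prop-godrons}
$\Delta_{\D H}\,\alpha=-\pi\,\#g(\D H)$ \ and \
$\Delta_{\D E}\,\alpha=\pi\,\#g(\D E)$.
\end{proposition}

\begin{proof}
The zeroes of $\alpha\in\R/\pi\Z$ are the godrons, and they are simple by (G2).
So the increment of $\alpha$ receives $+\pi$ from each godron where $\alpha$
increases, and $-\pi$ from each godron where it decreases.

Near a godron, regard $\alpha$ as a small real number. Along $\D H$ the
hyperbolic domain is on the left, so the half of $\ell$ entering it points
forwards where $\alpha>0$ and backwards where $\alpha<0$. It points towards the
godron on both sides exactly when $\alpha>0$ before the godron and $\alpha<0$
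after it. Thus $\alpha$ decreases at the positive godrons and increases at the
negative ones. Along $\D E$ the hyperbolic domain is on the right, and the two
cases are exchanged.
\end{proof}

{\footnotesize
\begin{thebibliography}{9}

\bibitem{Crabb} \textbf{Crabb M.C.},
\textit{A Poincar\'e-Hopf theorem for $n$-valued vector fields},
arXiv:2502.19945 (2025).

\bibitem{CG} \textbf{Craizer M.}, \textbf{Garcia R.A.},
\textit{Quadratic Points of Surfaces in Projective $3$-Space},
arXiv:1711.10743 (2017).

\bibitem{FN} \textbf{Fukui T.}, \textbf{Nu\~no-Ballesteros J.J.},
\textit{Isolated singularities of binary differential equations of degree $n$},
Publ. Mat. \textbf{56} (2012) 65--89.

\bibitem{KU} \textbf{Kazarian M.}, \textbf{Uribe-Vargas R.},
\textit{Characteristic Points, Fundamental Cubic Form and Euler Characteristic
of Projective Surfaces}, Moscow Math. J. \textbf{20}:3 (2020) 511--530;
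arXiv:2005.03481.

\bibitem{Milnor} \textbf{Milnor J.},
\textit{Topology from the Differentiable Viewpoint},
University Press of Virginia (1965).

\bibitem{Panov} \textbf{Panov D.A.},
\textit{Special Points of Surfaces in the Three-Dimensional Projective Space},
Funct. Anal. Appl. \textbf{34}:4 (2000) 276--287.

\bibitem{Uribe} \textbf{Uribe-Vargas R.},
\textit{A Projective Invariant for Swallowtails and Godrons, and Global
Theorems on the Flecnodal Curve}, Moscow Math. J. \textbf{6}:4 (2006) 731--772.

\end{thebibliography}
}

\end{document}
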